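\documentclass[reqno,12pt]{amsart}
\usepackage[margin=0.95in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\Lin}{\operatorname{Lin}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Counting lifts for odd primes]{A short proof of Cossey's bound on lifts of Brauer characters for odd primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\varphi$ be an irreducible Brauer character of a finite $p$-solvable group, and let $Q$ be a vertex of $\varphi$. Yang recently proved, for odd $p$, Cossey's conjecture that at most $|Q:Q'|$ ordinary characters lift $\varphi$. We give a short proof by double counting the direct summands of the simple module affording $\varphi$, restricted to $Q$.
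\end{abstract}

\maketitle

\section{Introduction}
Fix a prime $p$ and a finite group $G$. Restricting a character $\chi$ of $G$ to the $p$-regular elements gives a Brauer character $\chi^0$. The \emph{lifts} of $\varphi\in\IBr_p(G)$ are the members of
\[
 L_\varphi=\{\chi\in\Irr(G):\chi^0=\varphi\},
\]
and the \emph{vertices} of $\varphi$ are those of a simple module affording it. Cossey \cite{Cossey} conjectured that if $G$ is $p$-solvable and $Q$ is a vertex of $\varphi$, then
\begin{equation}\label{eq:cossey}
 |L_\varphi|\le |Q:Q'|,
\end{equation}
and he proved this for groups of odd order. Yang \cite{Yang} has now established \eqref{eq:cossey} for all odd primes. We give a simpler proof of Yang's theorem (Theorem~\ref{thm:main}).

The proof in \cite{Yang} has three stages. A theorem of Cossey and Lewis \cite{CL} attaches to each lift a single conjugacy class of vertex pairs $(Q,\delta)$, with $\delta$ in the set $\Lin(Q)$ of linear characters of $Q$. An induction of Zhang, Chang, Jin and Wang \cite[Theorem~B]{ZCJW} then reduces the count for a fixed pair to a question of Lewis \cite{Lewis} on the number of Brauer characters of a subgroup that induce $\varphi$. Finally, Yang answers that question using the Green--Puig parametrization by modules over twisted group algebras.

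Our argument uses none of these three results. For odd $p$, older theorems of Isaacs and Navarro show that every lift has the form $(\alpha\beta)^G$, where $\beta$ is linear and $\alpha^G$ is the unique $p$-rational lift. The lifts therefore give imprimitive decompositions of one and the same lattice. We label each $Q$-stable component by a linear character of $Q$. The key observation is that components which have the same label but come from different lifts have orthogonal projections. A double count then gives \eqref{eq:cossey}.

The description of a lift as $(\alpha\beta)^G$ with $\beta$ linear, and the identification of $\alpha^G$ by its field of values, follow \cite[Section~4]{CL}. The idea of finishing with a Krull--Schmidt count appears in \cite{Yang}, where it is applied to multiplicity modules. Section~\ref{sec:inducing}, which is not needed for \eqref{eq:cossey}, shows that our way of counting also gives Yang's answer to Lewis's question in a few lines. We do not settle the conjecture for $p=2$.

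\section{Vertices and lattices}

Let $\cO$ be a complete discrete valuation ring whose residue field $k=\cO/\pi\cO$ is algebraically closed of characteristic $p$. Assume that its field of fractions $K$ has characteristic zero and contains a primitive $|G|$-th root of unity. Ordinary and Brauer characters are taken with respect to this system, and modules are finitely generated. If an $\cO G$-lattice $X$ affords $\chi$, then $\overline X=X/\pi X$ affords $\chi^0$.

We need two standard facts due to Green \cite{Green}; see also \cite[\S19]{CR}. If $M$ is an indecomposable $kG$-module with vertex $Q$, then
\begin{enumerate}
\item[(G1)] the restriction of $M$ to $Q$ has an indecomposable summand with vertex $Q$, namely a source of $M$;
\item[(G2)] the $p$-part $|G:Q|_p$ divides $\dim_k M$.
\end{enumerate}

Fix a $p$-subgroup $Q$ of $G$. Write a $kQ$-module $V$ as a direct sum of indecomposable modules, and set
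\[
 \nu(V)=\text{the number of these summands that have vertex }Q.
\]
By the Krull--Schmidt theorem, $\nu$ is well defined and additive on direct sums. We apply $\nu$ to modules for larger groups by restricting them to $Q$. Thus (G1) says that $\nu(M)>0$. For a $Q$-set $\Omega$, we denote the set of fixed points by $\Omega^Q$.

\begin{lemma}\label{lem:fixed}
Suppose that a $kQ$-module $V$ is a direct sum of subspaces $V_x$, indexed by a finite $Q$-set $\Omega$, with $qV_x=V_{qx}$ for all $q\in Q$ and $x\in\Omega$. Then
\[
 \nu(V)=\sum_{x\in\Omega^Q}\nu(V_x).
\]
\end{lemma}

\begin{proof}
The sum of the $V_x$ over a nontrivial orbit is induced from a proper subgroup of $Q$, so none of its indecomposable summands has vertex $Q$.
\end{proof}

The next lemma is well known.

\begin{lemma}\label{lem:lattice}
If two $\cO G$-lattices $X$ and $Y$ afford the same character and $\overline X$ is simple, then $Y\cong X$.
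\end{lemma}

\begin{proof}
Take a $KG$-isomorphism $f:K\otimes Y\to K\otimes X$, and multiply it by a power of $\pi$ so that $f(Y)\subseteq X$ and $f(Y)\not\subseteq\pi X$. Since $\overline X$ is simple, $f(Y)+\pi X=X$. Nakayama's lemma gives $f(Y)=X$.
\end{proof}

\section{The twisting bound}

In this section $G$ is any finite group and $p$ is any prime. Let $\varphi\in\IBr_p(G)$ have vertex $Q$, and suppose that $\xi$ is a lift of $\varphi$. A \emph{twist} of $\xi$ is a character $(\alpha\beta)^G$, where $W\le G$ and
\[
 \alpha\in\Irr(W),\qquad \alpha^G=\xi,\qquad p\nmid\alpha(1),\qquad
 \beta\in\Lin(W)\text{ has $p$-power order}.
\]
Since $\beta$ is trivial on $p$-regular elements, every twist reduces to $\varphi$ and is therefore irreducible. Let $\cT$ be the set of twists of $\xi$.

Fix an $\cO G$-lattice $X$ affording $\xi$. Then $M=\overline X$ is simple with vertex $Q$. For each $\chi\in\cT$, choose one triple $(W,\alpha,\beta)$ as above with $\chi=(\alpha\beta)^G$, and let $\Omega_\chi=G/W$. We regard the $G$-sets $\Omega_\chi$ as pairwise disjoint. If $A$ is an $\cO W$-lattice affording $\alpha$, then $\Ind_W^G A\cong X$ by Lemma~\ref{lem:lattice}. Hence we can fix a decomposition
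\begin{equation}\label{eq:decomp}
 X=\bigoplus_{x\in\Omega_\chi}X_x,\qquad gX_x=X_{gx}\quad(g\in G),
\end{equation}
in which the component indexed by the coset $W$ affords $\alpha$.

For $x=gW\in\Omega_\chi$, let $\alpha_x$ and $\beta_x$ be the conjugates of $\alpha$ and $\beta$ on the stabilizer $G_x=gWg^{-1}$. Then $X_x$ affords $\alpha_x$, and $\chi=(\alpha_x\beta_x)^G$. Let $e_x:X\to X$ be the projection onto $X_x$ given by \eqref{eq:decomp}. It commutes with $G_x$. If $x$ is fixed by $Q$, we call $(\beta_x)_Q\in\Lin(Q)$ the \emph{label} of $x$.

\begin{lemma}\label{lem:orth}
Let $\chi,\psi\in\cT$ be distinct. If $x\in\Omega_\chi^Q$ and $y\in\Omega_\psi^Q$ have the same label, then $e_ye_x=0$.
\end{lemma}

\begin{proof}
By (G2), $|G:Q|_p$ divides $\xi(1)=|G:G_x|\,\alpha_x(1)$. As $p\nmid\alpha_x(1)$, it follows that $Q$ is a Sylow $p$-subgroup of $G_x$, and hence of $D=G_x\cap G_y$. A linear character of $p$-power order is determined by its restriction to a Sylow $p$-subgroup, so $(\beta_x)_D=(\beta_y)_D$. Mackey's formula now gives
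\[
 0=[\chi,\psi]\ge[(\alpha_x\beta_x)_D,(\alpha_y\beta_y)_D]
 =[(\alpha_x)_D,(\alpha_y)_D].
\]
Thus there is no nonzero $\cO D$-homomorphism $X_x\to X_y$. The restriction of $e_y$ to $X_x$ is an $\cO D$-homomorphism $X_x\to X_y$, so it is zero.
\end{proof}

\begin{theorem}\label{thm:twists}
The character $\xi$ has at most $|Q:Q'|$ twists.
\end{theorem}

\begin{proof}
For $\chi\in\cT$ and $\delta\in\Lin(Q)$, let $e_{\chi,\delta}$ be the sum of the $e_x$ over all $x\in\Omega_\chi^Q$ with label $\delta$. This is an idempotent commuting with $Q$. Its image on $M$, which we denote by $M_{\chi,\delta}$, is the direct sum of the corresponding components $\overline{X_x}$.

For fixed $\chi$, apply Lemma~\ref{lem:fixed} to the reduction of \eqref{eq:decomp} modulo $\pi$. We obtain
\begin{equation}\label{eq:row}
 \sum_{\delta\in\Lin(Q)}\nu(M_{\chi,\delta})=\nu(M).
\end{equation}
For fixed $\delta$, the idempotents $e_{\chi,\delta}$ are pairwise orthogonal by Lemma~\ref{lem:orth}. So the sum of the $M_{\chi,\delta}$ is direct and is a direct summand of $M$ as a $kQ$-module. Hence
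\begin{equation}\label{eq:column}
 \sum_{\chi\in\cT}\nu(M_{\chi,\delta})\le\nu(M).
\end{equation}
Summing \eqref{eq:row} over $\chi$ and \eqref{eq:column} over $\delta$ yields
\[
 |\cT|\,\nu(M)\le|\Lin(Q)|\,\nu(M)=|Q:Q'|\,\nu(M),
\]
and $\nu(M)>0$ by (G1).
\end{proof}

\section{Lifts in \texorpdfstring{$p$}{p}-solvable groups}

A character is \emph{$p$-rational} if its values lie in a cyclotomic field $\mathbb Q(e^{2\pi i/n})$ with $p\nmid n$. An irreducible character of a $p$-solvable group is \emph{$p$-special} if its degree, and the determinantal orders of the irreducible constituents of its restrictions to subnormal subgroups, are all powers of $p$. It is \emph{$p'$-special} if these numbers are all prime to $p$. We use three published facts about a finite $p$-solvable group $H$, where $p$ is odd.
\begin{enumerate}
\item[(F1)] Every member of $\IBr_p(H)$ has exactly one $p$-rational lift (Isaacs \cite{Isaacs74}).
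\item[(F2)] Every primitive irreducible character of $H$ is the product of a $p'$-special character and a $p$-special character, and $p'$-special characters are $p$-rational \cite[Theorem~2.9 and Corollary~2.13]{Isaacs18}.
\item[(F3)] If $\beta\in\Irr(H)$ is $p$-special and $\beta^0$ is irreducible, then $\beta$ is linear (Navarro \cite[Lemma~2.1]{Navarro}; see also \cite[Lemma~4.2]{CL}).
\end{enumerate}

\begin{lemma}\label{lem:alltwists}
Suppose that $p$ is odd and $G$ is $p$-solvable. Let $\xi$ be the $p$-rational lift of $\varphi\in\IBr_p(G)$. Then every lift of $\varphi$ is a twist of $\xi$.
\end{lemma}

\begin{proof}
Let $\chi\in L_\varphi$, and induce $\chi$ from a primitive character of a subgroup $W$. By (F2), we have $\chi=(\alpha\beta)^G$, where $\alpha\in\Irr(W)$ is $p$-rational of degree prime to $p$ and $\beta\in\Irr(W)$ is $p$-special. Since $\varphi=(\alpha^0\beta^0)^G$ is irreducible, so is $\beta^0$. By (F3), $\beta$ is linear, and being $p$-special it has $p$-power order. Therefore $(\alpha^G)^0=\chi^0=\varphi$. So $\alpha^G$ is a $p$-rational lift of $\varphi$, and $\alpha^G=\xi$ by (F1).
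\end{proof}

\begin{theorem}\label{thm:main}
Suppose that $p$ is an odd prime and $G$ is a finite $p$-solvable group. If $Q$ is a vertex of $\varphi\in\IBr_p(G)$, then
\[
 |L_\varphi|\le|Q:Q'|.
\]
\end{theorem}

\begin{proof}
By (F1), $\varphi$ has a $p$-rational lift $\xi$. All lifts of $\varphi$ are twists of $\xi$ by Lemma~\ref{lem:alltwists}, and there are at most $|Q:Q'|$ of these by Theorem~\ref{thm:twists}.
\end{proof}

\section{Lewis's question}\label{sec:inducing}

The function $\nu$ also gives a direct proof of \cite[Theorem~3.2]{Yang}. Here $G$ and $p$ are again arbitrary. We follow Yang's comparison of nonisomorphic summands, but apply it to the inducing modules themselves.

\begin{theorem}
Let $M$ be a simple $kG$-module with vertex $Q$, and let $Q\le H\le G$. Suppose that $L_1,\ldots,L_r$ are pairwise nonisomorphic simple $kH$-modules with vertex $Q$, each inducing to $M$. Then
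\[
 r\le|\N_G(Q):\N_H(Q)|.
\]
\end{theorem}

\begin{proof}
Set $n=|\N_G(Q):\N_H(Q)|$, let $L$ be one of the $L_i$, and write $M\cong\bigoplus_{gH\in G/H}g\otimes L$. Exactly $n$ cosets have a representative $g\in\N_G(Q)$. Each of them is fixed by $Q$ and satisfies $\nu(g\otimes L)=\nu(L)$.

Conversely, suppose that $Q$ fixes $gH$ and $\nu(g\otimes L)>0$. Then $R=g^{-1}Qg$ lies in $H$, and the restriction of $L$ to $R$ has a summand with vertex $R$. Since $L$ is a summand of a module induced from $Q$, Mackey's formula forces $R\le hQh^{-1}$ for some $h\in H$. Then $gh\in\N_G(Q)$, so $gH$ is one of the $n$ cosets above. Lemma~\ref{lem:fixed} now gives $\nu(M)=n\,\nu(L)$.

Each $L_i$ is isomorphic to a direct summand of the restriction of $M$ to $H$. By the Krull--Schmidt theorem, so is $L_1\oplus\cdots\oplus L_r$. Hence
\[
 \frac rn\,\nu(M)=\sum_{i=1}^r\nu(L_i)\le\nu(M),
\]
and $r\le n$ by (G1).
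\end{proof}

\end{document}
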